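\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{qn}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cay}{\mathrm{Cay}}

\title{Vertex transitive digraphs whose cycles and paths\\ miss a sixth of the vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1981, Alspach asked how many vertices a longest directed cycle in a connected vertex transitive digraph on $n$ vertices can miss. Buci\'c, Hendrey, Mohar, Steiner and Yepremyan found examples in which it misses $(1-o(1))\ln n$ vertices, and Li and Methuku raised this to $n/12$.

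We double the latter bound by exhibiting infinitely many connected Cayley digraphs with circumference exactly $5n/6$. In the same digraphs, even $o(n)$ disjoint directed paths must miss $(1/6-o(1))n$ vertices. This answers, with a linear bound, a question of Buci\'c, Hendrey, Mohar, Steiner and Yepremyan about longest paths. We conjecture that the constant $1/6$ is best possible.
\end{abstract}

\section{Introduction}

Symmetry is widely expected to force long cycles in graphs. Lov\'asz conjectured in 1969 that connected vertex transitive graphs have Hamilton paths, and Thomassen conjectured that all but finitely many of them have Hamilton cycles, see \cite{babai}. Both conjectures are open. A long line of work beginning with Babai \cite{babai} has recently led to a theorem of Ma and Zhao \cite{ma-zhao}, which guarantees a cycle of linear length.

For digraphs, where the problem goes back to Rankin \cite{rankin}, both statements fail. Trotter and Erd\H{o}s \cite{trotter-erdos} found products of directed cycles which are not Hamiltonian, and examples attributed to Milnor (see \cite{nathanson,morris}) have no directed Hamilton path. What remains is to understand how badly they fail. The \emph{perimeter gap} of a digraph is the number of vertices missed by a longest directed cycle, and Alspach \cite{alspach} asked whether it is bounded over all connected vertex transitive digraphs.

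Buci\'c, Hendrey, Mohar, Steiner and Yepremyan \cite{bhmsy} showed that it is not. They obtained a gap of $(1-o(1))\ln n$ on $n$ vertices and conjectured that a linear gap is possible. Li and Methuku \cite{li-methuku} confirmed this with a gap of $n/12$, which is to our knowledge the largest known. Our first result doubles it.

\begin{theorem}\label{thm:cycles}
For every even $m\ge 2$ there is a connected Cayley digraph $D_m$ of out-degree two on $n=6m^2$ vertices whose perimeter gap is exactly $n/6$.
\end{theorem}

The obstructions in \cite{bhmsy} and \cite{li-methuku} come from divisibility and parity, and they disappear if we do not insist on closing a single cycle. The digraphs of \cite{bhmsy} have Hamilton paths, and those of \cite{li-methuku} can be partitioned into twelve directed paths. The authors of \cite{bhmsy} therefore asked for examples in which a longest directed \emph{path} misses an unbounded number of vertices. Our obstruction is geometric, and it applies with the same constant to any family of $o(n)$ disjoint paths.

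\begin{theorem}\label{thm:paths}
For all $m\ge2$ and $t\ge1$, any $t$ vertex-disjoint directed paths in $D_m$ cover at most $5n/6+O(\sqrt{tn})$ of its $n=6m^2$ vertices. In particular, every directed path misses at least $n/6-O(\sqrt n)$ vertices.
\end{theorem}

The digraphs $D_m$ contain directed cycles of lengths two and three. At the price of a smaller constant, short directed cycles can be excluded altogether.

\begin{theorem}\label{thm:girth}
For every $g$ there is an $\eps>0$ such that for infinitely many $n$ there is a connected Cayley digraph of out-degree two on $n$ vertices which has no directed cycle of length less than $g$, and in which every directed path misses at least $\eps n$ vertices.
\end{theorem}

The digraphs $D_m$ are not themselves new. Like Milnor's examples, they are generated by an element $a$ of order two and an element $b$ of order three. Milnor's result rules out a Hamilton path once the group is large compared with the order of $ab^{-1}$, and Morris \cite{morris} later found digraphs without Hamilton paths whose generators both have large order. Our proof of Theorem~\ref{thm:girth} is a local, quantitative version of the coset argument behind these results, which originates with Rankin \cite{rankin}. The constants it gives are far below $1/12$. To reach $1/6$, we instead express the length of a directed cycle through the total curvature of a simple curve on a flat torus.

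We do not prove that $1/6$ is optimal. We do show in Section~\ref{sec:remarks} that beating it infinitely often with generators of orders two and three would disprove Thomassen's conjecture.

\medskip
\textbf{Notation.} The \emph{circumference} of a digraph is the length of a longest directed cycle. For a finite group $G$ generated by distinct non-identity elements $a$ and $b$, the Cayley digraph $\Cay(G;a,b)$ has vertex set $G$ and arcs from $x$ to $xa$ and to $xb$ for every $x\in G$. It is connected and vertex transitive. An \emph{oriented} path or cycle in an undirected graph is one with a chosen direction of travel. A \emph{dart} of a graph is an ordered pair $(u,v)$ of adjacent vertices, and $u$ is its \emph{tail}. All implicit constants are absolute.

\section{Cycles and paths on the hexagonal torus}

This section contains the proofs of Theorems~\ref{thm:cycles} and~\ref{thm:paths}. We first describe the idea.

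Take a tiling of the torus by regular hexagons, and replace each vertex by a small roundabout: a directed triangle, oriented counterclockwise. The edges of the tiling remain two-way. A path crossing a roundabout visits all three of its vertices when it turns left, but only two when it turns right (Lemma~\ref{lem:length}). To be nearly spanning, it would have to turn left almost all the time. However, a curve on a flat torus which does not cross itself turns left and right almost equally often (Lemmas~\ref{lem:cycle-turning} and~\ref{lem:path-turning}). On average it therefore collects only $5/2$ of the three vertices of a roundabout.

\subsection{The construction}

Let $e_1,e_2\in\R^2$ be unit vectors at an angle of $\pi/3$, and let $T=\Z e_1+\Z e_2$. For $i,j\in\Z$ put
\[
x_{i,j}=ie_1+je_2,\qquad y_{i,j}=x_{i,j}+\tfrac13(e_1+e_2),
\]
and join $y_{i,j}$ by straight segments to $x_{i,j}$, $x_{i+1,j}$ and $x_{i,j+1}$. The resulting plane graph $H$ is the hexagonal lattice. Note that none of its edges is parallel to $e_1$ or $e_2$.

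For $m\ge2$, let $H_m$ be the quotient of $H$ by the translations in $mT$, so that indices are now read modulo $m$. This is a simple, connected, cubic, bipartite graph on $2m^2$ vertices, drawn without crossings on the flat torus $\R^2/mT$.

\begin{definition}
The vertices of the digraph $D_m$ are the $6m^2$ darts of $H_m$. There is an arc from $(u,v)$ to $(v,u)$, and an arc from $(u,v)$ to $(u,v')$, where $v'$ is the neighbor of $u$ which follows $v$ in counterclockwise order around $u$.
\end{definition}

The three darts with tail $u$ form a directed triangle, which we denote by $\Delta_u$.

\begin{lemma}\label{lem:cayley}
There is a group $G_m$ of order $6m^2$, generated by elements $a,b$ satisfying $a^2=b^3=(ab^{-1})^6=1$, such that $D_m\cong\Cay(G_m;a,b)$.
\end{lemma}

\begin{proof}
Let $W$ be the group of orientation-preserving isometries of the plane which preserve $H$. For any two darts of $H$, exactly one element of $W$ maps the first to the second. The translations in $W$ form the lattice $T$, so $mT$ is a normal subgroup of $W$. The quotient $G_m=W/mT$ acts regularly on the darts of $H_m$. It preserves the counterclockwise order at the vertices, and hence acts by automorphisms of $D_m$.

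Fix a dart $e$ of $H$. Let $a$ be the half-turn about its midpoint, and let $b$ be the counterclockwise rotation by $2\pi/3$ about its tail. Then $ab^{-1}$ is a rotation by $\pi/3$, which gives the three relations. The out-neighbors of the dart $ge$ in $D_m$ are $gae$ and $gbe$, so $g\mapsto ge$ is the required isomorphism. Finally, $a$ and $b$ generate $G_m$, because $D_m$ is connected.
\end{proof}

An oriented path or cycle in $H_m$ turns by $\pi/3$, to the left or to the right, at every vertex other than an endpoint. We write $\tau(Q)$ for the number of left turns of $Q$ minus the number of right turns. For a family $\mathcal Q$ of oriented paths we put $\tau(\mathcal Q)=\sum_{Q\in\mathcal Q}\tau(Q)$.

\begin{lemma}\label{lem:length}
Let $m\ge2$.
\begin{enumerate}
\item[(a)] The directed cycles of $D_m$ of length greater than three are in bijection with the oriented cycles of $H_m$. The directed cycle corresponding to $C$ has length $\frac12\big(5|C|+\tau(C)\big)$.
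\item[(b)] Given $t$ vertex-disjoint directed paths in $D_m$, there is a family $\mathcal Q$ of at most $t$ vertex-disjoint oriented paths in $H_m$ such that the given paths cover at most $5m^2+\frac12\tau(\mathcal Q)+12t$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a directed path, or a directed cycle of length greater than three, and split it into maximal segments which lie in a single triangle. Call a segment a \emph{pass} unless it is the first or last segment of a path.

A pass through $\Delta_u$ starts at a dart $(u,v)$, which it reaches from $(v,u)$. It ends at a dart $(u,w)$, from which it leaves to $(w,u)$. We have $v\ne w$, since otherwise the dart $(v,u)$ would be repeated. So a pass has at least two vertices, and \emph{no triangle contains two disjoint passes}.

If $w$ follows $v$ counterclockwise around $u$, then the pass has two vertices and the walk $vuw$ turns right. Otherwise the pass has three vertices and $vuw$ turns left. Thus a left turn contributes $\frac12(5+1)$ vertices and a right turn contributes $\frac12(5-1)$.

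For (a), the passes of a directed cycle lie in distinct triangles, so they trace out an oriented cycle of $H_m$. Conversely, an oriented cycle of $H_m$ determines one pass at each of its vertices, and these join up to a directed cycle. Summing the contributions gives the formula.

For (b), discard the first and last segment of each path, losing at most $6t$ vertices. The remaining segments are passes through distinct triangles, so they trace out a family $\mathcal Q$ of at most $t$ disjoint oriented paths in $H_m$. The passes at the endpoints of these paths contain at most $6t$ vertices. There are at most $2m^2$ other passes, and together they contain at most $\frac52\cdot 2m^2+\frac12\tau(\mathcal Q)$ vertices.
\end{proof}

\subsection{Counting turns}

We use two classical cases of the Gauss--Bonnet theorem. First, the signed exterior angles of a simple plane polygon sum to $\pm2\pi$. Second, if a flat annulus has polygonal boundary, oriented with the annulus on its left, then the signed exterior angles of its two boundary curves sum to zero.

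\begin{lemma}\label{lem:cycle-turning}
Every oriented cycle $C$ of $H_m$ satisfies $|\tau(C)|\le6$. If $m$ is even and $C$ is a Hamilton cycle, then $\tau(C)=0$.
\end{lemma}

\begin{proof}
Lift one traversal of $C$ to a walk $\widetilde C$ in $H$. The endpoints of this walk differ by a vector $z\in mT$.

Suppose first that $z\neq0$. Then $\widetilde C$ projects to a closed curve which winds once around the flat cylinder $\R^2/\Z z$. This curve is simple, since its projection to the torus is. Choose a straight line parallel to $z$ whose image in the cylinder avoids the curve. This image is a circle with no corners, and together with our curve it bounds a flat annulus. Hence $\tau(C)=0$.

Suppose now that $z=0$. Then $\widetilde C$ is a simple polygon whose exterior angles are $\pm\pi/3$, so $\tau(C)=\pm6$. It remains to show that, for even $m$, such a cycle cannot be a Hamilton cycle.

Assume that it is. The translates of $\widetilde C$ by $mT$ are then pairwise disjoint and cover all vertices of $H$. If a vertex were strictly inside $\widetilde C$, then the whole translate through this vertex would be strictly inside $\widetilde C$. This is impossible, as the two polygons enclose the same area. So the inside of $\widetilde C$ is divided by chords into hexagons, say by $f-1$ chords into $f$ hexagons. Counting sides gives $6f=|C|+2(f-1)$, that is, $|C|=4f+2$. But $|C|=2m^2$ is divisible by four, a contradiction.
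\end{proof}

A path can turn much more than a cycle, by spiraling around its endpoints. The next lemma limits what can be gained in this way. Its proof cuts the torus into convex pieces with all endpoints on their boundaries.

\begin{lemma}\label{lem:path-turning}
If $1\le t\le m^2$ and $\mathcal Q$ is a family of at most $t$ vertex-disjoint oriented paths in $H_m$, then $|\tau(\mathcal Q)|=O(m\sqrt t)$.
\end{lemma}

\begin{proof}
Let $k=\lceil\sqrt t\,\rceil$. Draw $k$ equally spaced closed geodesics parallel to $e_1$ on the torus, dividing it into $k$ strips, and draw one closed geodesic parallel to $e_2$. Through each endpoint of a path in $\mathcal Q$ which lies in the interior of a strip, draw the segment parallel to $e_2$ which crosses that strip. We refer to all these geodesics and segments as \emph{cuts}. Every endpoint lies on a cut, and every component of the complement of the cuts is an open parallelogram.

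There are at most $k+1+2t$ cuts, and their total length is at most $(k+1)m+2tm/k$. As $t\le m^2$, both quantities are $O(m\sqrt t)$. No cut is parallel to an edge, so a cut of length $\lambda$ meets the drawing of $H_m$ in $O(\lambda+1)$ points. The paths of $\mathcal Q$ therefore meet the cuts in $O(m\sqrt t)$ points, which split them into $O(m\sqrt t)$ pieces. Turns made at these points contribute $O(m\sqrt t)$ to $\tau(\mathcal Q)$.

Each piece lifts to a simple polygonal curve in the plane which joins two distinct boundary points of a parallelogram and otherwise lies in its interior. Close this curve to a simple polygon by following the boundary of the parallelogram. The exterior angles of this polygon sum to $\pm2\pi$. In absolute value, the corners of the parallelogram contribute at most $2\pi$ to this sum, and the two ends of the piece contribute at most $\pi$ each. So the signed angles at the turns inside the piece sum to at most $6\pi$ in absolute value. Each piece thus contributes at most $18$ to $|\tau(\mathcal Q)|$, and the lemma follows.
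\end{proof}

We can now prove the first two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
By Lemma~\ref{lem:cayley}, $D_m$ is a connected Cayley digraph of out-degree two on $6m^2$ vertices. We must show that its circumference is $5m^2$.

Consider a directed cycle of length greater than three, and let $C$ be the corresponding oriented cycle of $H_m$. If $C$ is a Hamilton cycle, then by Lemmas~\ref{lem:length}(a) and~\ref{lem:cycle-turning} the directed cycle has length exactly $\frac12\cdot5\cdot2m^2=5m^2$. Otherwise $|C|\le2m^2-2$, since $H_m$ is bipartite, and the same lemmas bound the length by
\[
\tfrac12\big(5(2m^2-2)+6\big)=5m^2-2.
\]

It remains to check that $H_m$ has a Hamilton cycle. For $0\le j<m$, the path
\[
x_{-j,j},\ y_{-j,j},\ x_{1-j,j},\ y_{1-j,j},\ \dots,\ x_{m-1-j,j},\ y_{m-1-j,j}
\]
covers all vertices with second index $j$. Its last vertex is adjacent to $x_{-(j+1),j+1}$, which is the first vertex of the next path, with indices taken modulo $m$. So these $m$ paths join up to a Hamilton cycle.
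\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
If $t>m^2$, then $n=O(\sqrt{tn})$ and there is nothing to prove. Otherwise $t\le m\sqrt t$, and Lemmas~\ref{lem:length}(b) and~\ref{lem:path-turning} show that the paths cover at most $5m^2+O(m\sqrt t)=5n/6+O(\sqrt{tn})$ vertices.
\end{proof}

\section{Linear gaps without short directed cycles}

We now turn to Theorem~\ref{thm:girth}. It rests on the following lemma, in which the relations $a^2=b^3=1$ are only required to hold modulo a suitable normal subgroup.

\begin{lemma}\label{lem:cosets}
Let $G$ be a group of order $n$ generated by distinct non-identity elements $a$ and $b$, and let $K=\langle ab^{-1}\rangle$ have order $k$. Suppose that $a^2$ and $b^3$ lie in a normal subgroup $Z$ of $G$ with $Z\subseteq K$. Then every directed path in $\Cay(G;a,b)$ misses at least $\frac{n}{3k(k+1)}-1$ vertices.
\end{lemma}

\begin{proof}
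Write $h=ab^{-1}$. Fix a directed path $P$, and let $S$ consist of its last vertex and of the vertices it misses. Every $x\notin S$ has a successor on $P$, which is either $xa$ or $xb$. Call a set \emph{closed} if it avoids $S$ and contains the successor of each of its elements. As $P$ is a path, no non-empty set is closed.

Call a coset $xK$ \emph{full} if it avoids $S$. Suppose that $y$ lies in a full coset and has successor $ya$. Then the successor of $yh$ cannot be $yhb=ya$, so it is $yha$. Hence either all elements of a full coset are followed by an $a$-step, or all are followed by a $b$-step. We say that the coset has \emph{type $a$} or \emph{type $b$} accordingly. We make three observations, valid for every $x\in G$.

\begin{enumerate}
\item[(i)] \emph{The cosets $xK$ and $xaK$ are not both of type $a$.} Otherwise $xZ\cup xaZ$ would be closed.

\item[(ii)] \emph{The cosets $xK$, $xbK$ and $xb^2K$ are not all of type $b$.} Otherwise $xZ\cup xbZ\cup xb^2Z$ would be closed.

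\item[(iii)] \emph{If $xK$ has type $a$, then $yaK$ is not full for some $y\in xK$.} Otherwise, by (i), the coset $yaK$ has type $b$ for every $y\in xK$. Modulo $Z$ we have $abh^{-1}=ab^2a^{-1}\equiv ha$. So $yabK=(yh)aK$, and this coset has type $b$ as well. Thus each $y\in xK$ is followed on $P$ by $ya$, then by $yab$, and then by $yab^2\in yhZ\subseteq xK$. It follows that $xK\cup xKa\cup xKab$ is closed, a contradiction.
\end{enumerate}

Let $U$ be the union of the cosets which are not full, and let $A$ be the union of the cosets of type $a$. Clearly $|U|\le k|S|$. By (iii), every $x\in A$ satisfies $xh^ia\in U$ for some $0\le i<k$, so $|A|\le k|U|$. By (ii), for every $x\in G$ one of $x,xb,xb^2$ lies in $A\cup U$. Therefore
\[
n\le3(|A|+|U|)\le3k(k+1)|S|,
\]
and $P$ misses $|S|-1$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Fix $j\ge1$ with $2^j\ge g$. Let $G_m$, $a$ and $b$ be as in Lemma~\ref{lem:cayley}, and let $G$ be the subgroup of $G_m\times\Z_{2^j}\times\Z_{3^j}$ generated by
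\[
\alpha=(a,1,0)\qquad\text{and}\qquad\beta=(b,0,1).
\]
Since $G$ projects onto $G_m$, its order $n$ is at least $6m^2$. In a directed cycle of $\Cay(G;\alpha,\beta)$, the number of $\alpha$-steps is divisible by $2^j$ and the number of $\beta$-steps is divisible by $3^j$. So every directed cycle has length at least $g$.

The element $\alpha\beta^{-1}=(ab^{-1},1,-1)$ has order $k=6^j$. Its sixth power $(1,6,-6)$ generates the central subgroup $Z=\{1\}\times2\Z_{2^j}\times3\Z_{3^j}$, which contains $\alpha^2$ and $\beta^3$. By Lemma~\ref{lem:cosets}, every directed path misses at least $\frac{n}{3k(k+1)}-1$ vertices. As $k$ does not depend on $m$, the theorem follows with $\eps=\frac1{4k(k+1)}$ by taking all sufficiently large $m$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We have shown that both the longest directed cycle and the longest directed path in a connected vertex transitive digraph can miss asymptotically a sixth of the vertices. The main problem left open is whether they can miss more. We believe that they cannot.

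\begin{conj}\label{conj:sharp}
Every connected vertex transitive digraph on $n$ vertices has a directed cycle of length at least $(5/6-o(1))n$.
\end{conj}

We are not able to prove this. It is much stronger than the lower bounds $\Omega(n^{1/3})$ of \cite{bhmsy} and $\Omega(\sqrt n)$ of \cite{li-methuku}. It would also imply that in large connected vertex transitive digraphs any two longest directed cycles meet, which is the subject of Question~4.3 in \cite{bhmsy}.

As evidence, we note that Thomassen's conjecture implies Conjecture~\ref{conj:sharp} throughout Milnor's family. Let $G$ be a group of order $n>6$ generated by $a$ and $b$, of orders two and three, and contract the $b$-triangles of $\Cay(G;a,b)$. The $a$-edges form a connected, cubic, vertex transitive graph on $n/3$ vertices. It is simple, since a double edge would by symmetry be a triple edge, forcing $n=6$.

Suppose that this graph has a Hamilton cycle. Traversing it in its two directions gives two directed cycles in $\Cay(G;a,b)$. In each triangle, one of them uses two vertices and the other uses three. Their lengths add up to $5n/3$, so one of them has length at least $5n/6$. Hence, unless Thomassen's conjecture is false, Theorem~\ref{thm:cycles} is exactly best possible among all large Cayley digraphs with generators of orders two and three.

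Linear gaps for paths are not confined to groups which are close to abelian. Macbeath \cite{macbeath} proved that for every prime $p\equiv\pm1\pmod 7$ the simple group $\mathrm{PSL}_2(p)$ is generated by elements $x,y$ with $x^2=y^3=(xy)^7=1$. Applying Lemma~\ref{lem:cosets} with $a=x$, $b=y^{-1}$ and $Z$ trivial gives Cayley digraphs of these groups in which every directed path misses at least $n/168-1$ vertices.

Finally, the constant in Theorem~\ref{thm:girth} tends to zero as $g$ grows, whereas the examples of \cite{li-methuku} keep a gap of $n/12$ for cycles at arbitrarily large directed girth. This suggests that paths and cycles may behave differently in the absence of short directed cycles.

\begin{qn}
Is there for every $\eps>0$ a number $g$ such that every connected vertex transitive digraph on $n$ vertices with no directed cycle of length less than $g$ has a directed path on at least $(1-\eps)n$ vertices?
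\end{qn}

\end{document}
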